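# A normal $k$-space that is not collectionwise Hausdorff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, a normal metacompact $k$-space that is not collectionwise Hausdorff. This gives a negative answer to Tall's question whether it is consistent that every normal $k$-space is collectionwise normal.

*AMS Subj. Class. (2020):* Primary 54D15, 54D50; Secondary 54G20, 54D20, 54A35.

*Key words and phrases:* $k$-space, normal, collectionwise normal, collectionwise Hausdorff, metacompact.

&nbsp;

Bing [Bi] showed that normal spaces need not be collectionwise normal. A series of later theorems, all using large cardinals, shows that consistently there is no such example with a good local structure. Nyikos [N] proved this for first countable spaces, from the Product Measure Extension Axiom. Balogh [B$_1$] proved it for locally compact spaces, and indeed for spaces of point-countable type, after adding supercompact many Cohen or random reals. Daniels [D] extended the consistency result to $k'$-spaces.

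All of these are $k$-spaces, that is, quotients of locally compact spaces. Tall [T] asked whether it is consistent that every normal $k$-space is collectionwise normal. We show that it is not.

**Definition.** A Hausdorff space $X$ is a **$k$-space** if a subset of $X$ is closed whenever it meets every compact set in a closed set. It is a **$k'$-space** if whenever $x\in\overline A$, there is a compact $C$ with $x\in\overline{A\cap C}$.

**Definition.** A subset of a space is **separated** if its points have pairwise disjoint open neighborhoods. A space is **collectionwise Hausdorff** if all of its closed discrete subsets are separated.

Collectionwise normal $T_1$ spaces are collectionwise Hausdorff, so the following theorem settles the question.

**Theorem 1.** *There is a normal, metacompact $k$-space with a closed discrete subspace of size $\aleph_1$, no uncountable subset of which is separated.*

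Normal $k$-spaces that are not collectionwise normal have long been known under additional hypotheses. For instance, Fleissner [F] obtained a normal non-metrizable Moore space from CH. Bing's example needs no such hypothesis, but it is not a $k$-space. By Daniels's theorem, and granting the consistency of a supercompact cardinal, "$k$-space" cannot be improved to "$k'$-space" in Theorem 1.

Our space will be $X=Y\cup\omega_1$, where $Y$ is open and is glued together from $\aleph_1$ compact pieces. We take two ideas from [Bi]. Each subset of $\omega_1$ gets a coordinate of its own, which separates it from its complement, and a $\Delta$-system argument shows that $\omega_1$ is not separated. To obtain a $k$-space, we add further neighborhoods, each again with its own coordinate. These will ensure that a closed subset of $Y$ accumulating at $\gamma\in\omega_1$ includes a sequence converging to $\gamma$. In building the sequence we attend to only countably many neighborhoods, and the others take care of themselves. That feature is familiar from Balogh's constructions, e.g. [B$_2$], although we use none of his results.

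Let $\kappa=2^{\aleph_1}$. Then $\kappa^{\aleph_1}=\kappa$, and $\operatorname{cf}\kappa>\omega_1$ by König's theorem. Let $K$ be the power set of $\kappa$, with the topology of the Cantor cube $2^\kappa$. The sets
$$[g]=\{z\in K: g\subseteq z\},\qquad g\in[\kappa]^{<\omega},$$
form a neighborhood base at the point $\kappa$ of $K$. For each $m<\omega$, the set $K_m=\{z\in K:|z|\le m\}$ is compact.

**Definition.** A **pattern** of length $k\ge 0$ is a sequence
$$t=\langle p;(m_1,\gamma_1),\dots,(m_k,\gamma_k)\rangle,$$
where $p\in[\omega_1]^2$, $m_i\in\omega$ and $\gamma_i\in p$. We write $t|i$ for its initial segment of length $i$, and $t^-$ for $t|(k-1)$ when $k\geq 1$. A **word** with pattern $t$ is a sequence
$$y=\langle p;(m_1,\gamma_1,z_1),\dots,(m_k,\gamma_k,z_k)\rangle$$
such that each $z_i\in K$, and $|z_i|\le m_{i+1}$ for $1\le i<k$. Its initial segments are written $y|i$.

There are $\aleph_1$ patterns. In a word, only the last set $z_k$ can be infinite. Let $C_t$ be the set of words with pattern $t$. If $k=0$, this is a single point. Otherwise we give it the topology of the compact space
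$$K_{m_2}\times\dots\times K_{m_k}\times K .$$

Now identify each word $y$ of length $k\ge1$ in which $z_k=\kappa$ with the shorter word $y|(k-1)$. Let $Y$ be the resulting set. Distinct words with the same pattern are not identified, so we regard each $C_t$ as a subset of $Y$.

For $t$ of length $k\ge 1$, let $E_t$ be the set of words in $C_t$ with $z_k=\kappa$. Then $E_t$ is closed in $C_t$, and we may write
$$C_t=E_t\times K,$$
with $E_t$ corresponding to $E_t\times\{\kappa\}$. Under the identification, $E_t$ is also a closed subspace of $C_{t^-}$, with the same topology. It is all of $C_{t^-}$ if $k=1$, and is defined by $|z_{k-1}|\le m_k$ otherwise. The set $Y$ is partitioned by the sets $C_t\setminus E_t$ together with the singletons $C_t$ for $t$ of length $0$.

Declare $F\subseteq Y$ to be closed if $F\cap C_t$ is closed in $C_t$ for every $t$. A function on $Y$ is then continuous if and only if its restriction to each $C_t$ is continuous.

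**Lemma 2.** *$Y$ is a normal, paracompact Hausdorff space, and each $C_t$ is a compact subspace of $Y$.*

*Proof.* Points of $Y$ are closed. Given disjoint closed sets $F$ and $H$, we define a continuous $f:Y\to[0,1]$ which is $0$ on $F$ and $1$ on $H$. We define $f$ on $C_t$ by recursion on the length of $t$. Length $0$ is trivial. If $f$ has been defined on $C_{t^-}$, then it has been defined on $E_t$ and nowhere else on $C_t$. Extend it by $0$ on $F\cap C_t$ and by $1$ on $H\cap C_t$. This gives a continuous function on a closed subset of $C_t$, which Tietze's theorem extends to $C_t$.

Thus $Y$ is normal and Hausdorff, and the continuous injection of each compact $C_t$ into $Y$ is an embedding. For fixed $p$, the words beginning with $p$ form a clopen $\sigma$-compact subset of $Y$. Hence $Y$ is a topological sum of regular Lindelöf spaces, and so is paracompact. $\square$

We next describe the neighborhoods of the points of $\omega_1$. For $\gamma\in\omega_1$, let $Y_\gamma$ be the clopen set of points of $Y$ whose pair $p$ contains $\gamma$.

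**Definition.** Let $\gamma\in\omega_1$ and $1\le j<\omega$. An index $i$ of a pattern or word is **$(\gamma,j)$-deep** if $i\ge j$ and
$$\gamma_{i-j+1}=\dots=\gamma_i=\gamma .$$
A pattern of length $k\geq 1$ is $(\gamma,j)$-deep if its last index $k$ is.

**Definition.** A **task** is either a set $S\subseteq\omega_1$, or a triple $(\gamma,j,G)$, where $\gamma\in\omega_1$, $1\le j<\omega$, and $G$ is a function from the set of patterns to $[\kappa]^{<\omega}$. The two kinds of task are regarded as distinct. For a task $\tau$, put $j_\tau=1$ in the first case and $j_\tau=j$ in the second.

There are $\kappa^{\aleph_1}=\kappa$ tasks. For each $G$, the set $\bigcup\operatorname{ran}G$ has size at most $\aleph_1$, so it is bounded in $\kappa$. By a recursion of length $\kappa$ we can therefore assign to the tasks $\tau$ distinct ordinals $\eta_\tau<\kappa$, their **codes**, so that
$$\bigcup\operatorname{ran}G\subseteq\eta_\tau\quad\text{whenever }\tau=(\gamma,j,G).\tag{$*$}$$

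For each task $\tau$ and each $\gamma\in\omega_1$ we define a set $N(\gamma,\tau)\subseteq Y_\gamma$. Let $y$ be a word with pattern $t$, written as above.

*Case 1: $\tau=S\subseteq\omega_1$.* Let $o_S(y)=\gamma_i$, where $i$ is the largest index with $\eta_S\notin z_i$. If there is no such index, let $o_S(y)=\min p$. For every $\gamma$, put
$$N(\gamma,S)=\{y\in Y_\gamma:\ o_S(y)\in S\iff\gamma\in S\}.$$

*Case 2: $\tau=(\gamma,j,G)$.* Call an index $i$ of $y$

- **$\tau$-good** if it is $(\gamma,j)$-deep and $\eta_\tau\notin z_i$;
- **$\tau$-bad** if it is not $(\gamma,j)$-deep and $G(t|i)\not\subseteq z_i$.

Let $N(\gamma,\tau)$ be the set of $y\in Y_\gamma$ that have a $\tau$-good index with no $\tau$-bad index after it. For $\delta\ne\gamma$, put $N(\delta,\tau)=Y_\delta$.

A last term with $z_k=\kappa$ plays no role in either case, so these definitions respect the identification of words. On a given $C_t$, they depend on only finitely many statements of the form "$\eta\in z_i$". Hence each $o_S$ is locally constant on $Y$, and each $N(\gamma,\tau)$ is clopen in $Y$. For a finite set $d$ of tasks, put
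$$N(\gamma,d)=Y_\gamma\cap\bigcap_{\tau\in d}N(\gamma,\tau).$$

Let $X$ be the disjoint union of $Y$ and $\omega_1$. A set $U\subseteq X$ is open if $U\cap Y$ is open in $Y$ and, for each $\gamma\in U\cap\omega_1$, there is a finite $d$ with $N(\gamma,d)\subseteq U$. Then $Y$ is an open subspace of $X$, the sets $\{\gamma\}\cup N(\gamma,d)$ form an open neighborhood base at $\gamma$, and $\omega_1$ is closed and discrete.

We need three facts about these neighborhoods.

**Lemma 3.** *Let $\tau$ be a task, let $t$ be a $(\gamma,j_\tau+1)$-deep pattern of length $k$, and let $y\in C_t$. If $\eta_\tau\notin z_{k-1}$, then $y\in N(\gamma,\tau)$.*

*Proof.* Certainly $y\in Y_\gamma$. If $\tau=S$, the largest $i$ with $\eta_S\notin z_i$ is $k-1$ or $k$, so $o_S(y)=\gamma$. If $\tau=(\gamma,j,G)$, then both $k-1$ and $k$ are $(\gamma,j)$-deep. So $k-1$ is $\tau$-good and $k$ is not $\tau$-bad. For any other triple $\tau$, we have $N(\gamma,\tau)=Y_\gamma$. $\square$

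**Lemma 4.** *Suppose $F$ is closed in $Y$, and $F\cap C_t=\emptyset$ for every $(\gamma,j)$-deep pattern $t$. Then $F\cap N(\gamma,\tau)=\emptyset$ for some task $\tau$.*

*Proof.* By recursion on the length of $t$, we define a finite set $G(t)\subseteq\kappa$ and a compact set $A_t\subseteq C_t\setminus F$.

If $t$ has length $0$, let $A_t=\emptyset$ and $G(t)=\emptyset$. If $t$ is $(\gamma,j)$-deep, let $A_t=C_t$ and $G(t)=\emptyset$. In the remaining case, let $A=A_{t^-}\cap E_t$. In $C_t=E_t\times K$, the compact set $A\times\{\kappa\}$ misses the closed set $F\cap C_t$. By the tube lemma there is a finite $G(t)$ such that $A\times[G(t)]$ misses $F$. Let $A_t=A\times[G(t)]$.

Put $\tau=(\gamma,j,G)$. Let $y\in N(\gamma,\tau)$ have pattern $t$ and length $k$, and let $i$ be a $\tau$-good index with no $\tau$-bad index after it. We show by induction that $y|l\in A_{t|l}$ for $i\le l\le k$. This is immediate if $l$ is $(\gamma,j)$-deep, in particular if $l=i$. Otherwise $l>i$, and by induction
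$$y|(l-1)\in A_{t|(l-1)}\cap E_{t|l}.$$
Since $l$ is not $\tau$-bad, $G(t|l)\subseteq z_l$, so $y|l\in A_{t|l}$. Taking $l=k$, we get $y\notin F$. $\square$

**Lemma 5.** *Let $\alpha\ne\beta$ be in $\omega_1$, and let $d$ and $e$ be finite sets of tasks. Suppose that each $S\subseteq\omega_1$ belonging to $d\cap e$ contains both or neither of $\alpha,\beta$. Then $N(\alpha,d)\cap N(\beta,e)\ne\emptyset$.*

*Proof.* We shall find a word with $p=\{\alpha,\beta\}$. Triples $(\gamma,j,G)$ with $\gamma\notin p$ impose no condition on such a word, so we discard them. List the remaining members of $d\cup e$ as $\tau_1,\dots,\tau_r$, in such a way that their codes $\eta_1,\dots,\eta_r$ increase.

If $\tau_l=(\gamma,j,G)$, put $\delta_l=\gamma$ and $G_l=G$. If $\tau_l$ is a subset of $\omega_1$, let $G_l$ be constantly $\emptyset$, and put $\delta_l=\alpha$ if $\tau_l\in d$ and $\delta_l=\beta$ otherwise.

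Our word $y$ consists of $r$ consecutive blocks, the $l$-th of length $j_{\tau_l}$. Its terms are defined one at a time. For an index $i$ in the $l$-th block, let $\gamma_i=\delta_l$, and let $m_i=|z_{i-1}|$, with $m_1=0$. This determines the initial segment $t|i$ of the pattern $t$ of $y$. Then let
$$z_i=\bigcup_{h<l}\bigl(\{\eta_h\}\cup G_h(t|i)\bigr).$$
This set is finite, so the construction can continue. By $(*)$ and the ordering of the codes, $z_i\subseteq\eta_l$.

Fix $l$, and let $i$ be the last index of the $l$-th block. Then $i$ is $(\delta_l,j_{\tau_l})$-deep and $\eta_l\notin z_i$. Every later index $i'$ satisfies
$$\eta_l\in z_{i'}\quad\text{and}\quad G_l(t|i')\subseteq z_{i'}.$$

If $\tau_l$ is a triple, it follows that $i$ is $\tau_l$-good and no later index is $\tau_l$-bad. So $y$ belongs to both $N(\alpha,\tau_l)$ and $N(\beta,\tau_l)$.

If $\tau_l=S$, it follows that $o_S(y)=\delta_l$, so $y\in N(\delta_l,S)$. This is all that is required unless $S\in d\cap e$. In that case $o_S(y)=\alpha$, and $y\in N(\beta,S)$ as well, because $\alpha\in S$ if and only if $\beta\in S$. $\square$

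We can now check the properties of $X$.

**Lemma 6.** *$X$ is Hausdorff, normal and metacompact.*

*Proof.* Points of $\omega_1$ are closed. A point $y\in Y$ belongs to $C_t$ only for patterns $t$ of bounded length. So for any $\gamma$, Lemma 4 applies to $F=\{y\}$ once $j$ is large enough, and gives a neighborhood of $\gamma$ missing $y$. Thus $X$ is $T_1$.

Let $F$ and $H$ be disjoint closed subsets of $X$, and put $S=F\cap\omega_1$. For each $\gamma$, choose a finite set $d_\gamma$ of tasks, with $S\in d_\gamma$, such that $N(\gamma,d_\gamma)$ misses $H$ if $\gamma\in S$ and misses $F$ if $\gamma\notin S$. Let
$$U=\bigcup_{\gamma\in S}\bigl(\{\gamma\}\cup N(\gamma,d_\gamma)\bigr),\qquad
V=\bigcup_{\gamma\in\omega_1\setminus S}\bigl(\{\gamma\}\cup N(\gamma,d_\gamma)\bigr).$$
These sets are open, and $U\cap H=V\cap F=\emptyset$. They are disjoint, since $o_S$ maps $U\cap Y$ into $S$ and $V\cap Y$ into $\omega_1\setminus S$.

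Each $C_t$ meets $Y_\gamma$ for only two values of $\gamma$, so $(U\cup V)\cap C_t$ is clopen in $C_t$. Hence $Z=X\setminus(U\cup V)$ is a clopen subset of $Y$. By Lemma 2 there are disjoint open sets $U',V'\subseteq Z$ including $F\cap Z$ and $H\cap Z$ respectively. Then $U\cup U'$ and $V\cup V'$ are disjoint open subsets of $X$ including $F$ and $H$. So $X$ is normal, and therefore Hausdorff.

Given an open cover of $X$, use Lemma 2 to refine its trace on $Y$ by a point-finite open cover of $Y$. Add, for each $\gamma$, a basic neighborhood of $\gamma$ included in some member of the given cover. Each point lies in at most two of the added sets, so we obtain a point-finite open refinement. $\square$

**Lemma 7.** *If $F$ is closed in $Y$ and $\gamma\in\omega_1$ is in the closure of $F$ in $X$, then some sequence from $F$ converges to $\gamma$. Consequently $X$ is a $k$-space.*

*Proof.* First we observe that for every finite set $d$ of tasks and every $j\geq 1$, the set $F\cap N(\gamma,d)$ meets $C_t$ for some $(\gamma,j)$-deep $t$. If not, we could apply Lemma 4 to this closed subset of $Y$ and get a task $\tau$ with $F\cap N(\gamma,d\cup\{\tau\})=\emptyset$. This is impossible, since $\gamma\in\overline F$.

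We now choose points $y_n$ and finite sets $a_n\subseteq\kappa$ by recursion on $n<\omega$. Let $d_n$ be the set of tasks whose codes lie in $\bigcup_{l<n}a_l$. It is finite, since distinct tasks have distinct codes. By the observation, there are a $(\gamma,n+2)$-deep pattern $t_n$ and a point
$$y_n\in F\cap N(\gamma,d_n)\cap C_{t_n}.$$
Write $y_n$ as a word with pattern $t_n$, and let $a_n$ be its next-to-last set, that is, $z_{k-1}$ where $k$ is the length of $t_n$. This set is finite.

Let $\tau$ be any task. If $\eta_\tau\in a_l$ for some $l$, then for all $n>l$ we have $\tau\in d_n$, and so $y_n\in N(\gamma,\tau)$. If $\eta_\tau$ is in no $a_n$, then Lemma 3 gives $y_n\in N(\gamma,\tau)$ for all $n\ge j_\tau$. Thus every basic neighborhood of $\gamma$ contains all but finitely many $y_n$, and the sequence converges to $\gamma$.

Finally, suppose $A\subseteq X$ meets every compact subset of $X$ in a closed set. Since each $C_t$ is compact, $F=A\cap Y$ is closed in $Y$. A point of $\overline A\setminus A$ would therefore be some $\gamma\in\omega_1$. As $\omega_1$ is closed and discrete, this $\gamma$ would lie in $\overline F$. Take a sequence from $F$ converging to $\gamma$. Together with $\gamma$ it forms a compact set whose intersection with $A$ is not closed, a contradiction. So $A$ is closed. $\square$

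It remains to see that the closed discrete set $\omega_1$ has the property claimed.

**Lemma 8.** *No uncountable subset of $\omega_1$ is separated in $X$.*

*Proof.* Let $I\subseteq\omega_1$ be uncountable, and assign a basic neighborhood $\{\gamma\}\cup N(\gamma,d_\gamma)$ to each $\gamma\in I$. By the $\Delta$-system lemma, we may shrink $I$ to an uncountable set for which the $d_\gamma$ form a $\Delta$-system, with root $R$ say. Since $R$ is finite, there are distinct $\alpha,\beta\in I$ such that each subset of $\omega_1$ belonging to $R$ contains both or neither of them. By Lemma 5, the neighborhoods assigned to $\alpha$ and $\beta$ meet. $\square$

Lemmas 6, 7 and 8 together give Theorem 1.

Our space includes Cantor cubes of weight $2^{\aleph_1}$, so it is neither hereditarily normal nor countably tight. We have not been able to answer the following.

**Problem.** Is it consistent that every hereditarily normal $k$-space is collectionwise normal? What about normal $k$-spaces of countable tightness?

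*Remark.* The space $X$ is the union of $\aleph_1$ compact sets, and removing the closed discrete set $\omega_1$ leaves a topological sum of $\sigma$-compact spaces. So Tall's question has a negative answer even for $k$-spaces of this special form.

## References

[B$_1$] Z. T. Balogh, *On collectionwise normality of locally compact, normal spaces*, Trans. Amer. Math. Soc. **323** (1991), 389–411.

[B$_2$] Z. T. Balogh, *There is a $Q$-set space in ZFC*, Proc. Amer. Math. Soc. **113** (1991), 557–561.

[Bi] R. H. Bing, *Metrization of topological spaces*, Canad. J. Math. **3** (1951), 175–186.

[D] P. Daniels, *Normal $k'$-spaces are consistently collectionwise normal*, Fund. Math. **138** (1991), 225–234.

[F] W. G. Fleissner, *If all normal Moore spaces are metrizable, then there is an inner model with a measurable cardinal*, Trans. Amer. Math. Soc. **273** (1982), 365–373.

[N] P. J. Nyikos, *A provisional solution to the normal Moore space problem*, Proc. Amer. Math. Soc. **78** (1980), 429–435.

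[T] F. D. Tall, *Tall's problems*, in: Open Problems in Topology (J. van Mill and G. M. Reed, eds.), North-Holland, Amsterdam, 1990, 21–35.
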